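\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}

\title{A short proof of the diffusive mean field limit\\ for interacting Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erny, L\"ocherbach and Loukianova proved that the potential of $N$ Hawkes processes with centered mean field interactions of size $N^{-1/2}$ converges to a diffusion, with an explicit bound on the weak error. We give an elementary proof of their theorem. Both processes are compared with a two-point scheme, whose derivatives are controlled by the chain rule and one inequality for $3\times3$ matrices. No regularity of the limit semigroup is needed, and neither stochastic flows nor extended generators appear. The proof works under weaker assumptions, and its bound is uniform in time for a slightly larger set of parameters.
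\end{abstract}

\section*{Introduction}

A Hawkes process \citep{hawkes} is a family of counting processes in which each event modifies the rate of the later ones. When $N$ components interact in mean field with weights of order $N^{-1}$, the intensity becomes deterministic as $N$ grows \citep{dfh}. With centered random weights of order $N^{-1/2}$, it stays random. This second regime was studied by \citet{ell}. In their model, each component jumps at rate $f(X^N_{t-})$, and the common potential $X^N$ solves
\begin{equation}\label{XN}
dX^N_t=-\alpha X^N_t\,dt+\frac1{\sqrt N}\sum_{j=1}^N\int_{\R_+\times\R}u\,\mathbf 1_{\{z\le f(X^N_{t-})\}}\,d\pi_j(t,z,u).
\end{equation}
Here $\alpha>0$, the $\pi_j$ are independent Poisson measures with intensity $dt\,dz\,d\mu(u)$, and $\mu$ is a centered law with variance $\sigma^2$. Their main theorem (Theorem~1.4; we use the numbering of the arXiv version) states that $X^N$ converges to the solution of
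\begin{equation}\label{Xbar}
d\bar X_t=-\alpha\bar X_t\,dt+\sigma\sqrt{f(\bar X_t)}\,dB_t,
\end{equation}
where $B$ is a Brownian motion. It also bounds the distance between the semigroups $P^N_t$ and $\bar P_t$ by $N^{-1/2}$ times an explicit function of $t$.

Their proof applies the difference of the two generators to $\bar P_sg$, and most of the work goes into justifying this. To bound $(\bar P_sg)'''$, they use Kunita's theorem on smooth flows and estimate the three variation equations of \eqref{Xbar} one after the other. They then prove a Trotter--Kato formula for extended generators, which requires fourth moments, maximal inequalities and the continuity in time of the derivatives of $\bar P_sg$. The same strategy is followed for a two-layer network in \citet{erny}. Recently, \citet{bbe} compared generators and semigroups in a model where $\sqrt f$ is not Lipschitz.

The present proof never differentiates $\bar P_sg$. We introduce the operators
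\begin{equation}\label{scheme}
Q_hv=\tfrac12\,(v\circ F_++v\circ F_-),\qquad G_h=\frac{Q_h-I}{h^2},\qquad
\text{where } F_\pm(x)=x-\alpha h^2x\pm h\sigma\sqrt{f(x)},
\end{equation}
and compare both $P^N_tg$ and $\bar P_tg$ with $e^{tG_h}g$. Since $G_h$ is a bounded operator, this function is a power series in $t$, so its regularity in time and its backward equation are automatic. Its regularity in space comes down to a deterministic estimate for one application of $Q_h$. The key point is to measure the vector $(v',\delta v'',\delta^2v''')$ in the \emph{Euclidean} norm. This norm is smooth, so the terms of order $h$ coming from $F_+$ and $F_-$ cancel, and the term of order $h^2$ gives the growth rate.

Several ingredients come from earlier work. The Taylor expansion of the generator of $X^N$ and the Lyapunov function $x^2$ are used as in \citet{ell}. The operator $Q_h$ is the simplified weak Euler scheme \citep{kp}, and passing to $e^{tG_h}$ is a classical device of semigroup approximation \citep[Section~1.6]{ek}. Expressing a weak error through a backward equation is standard \citep{tt}. The closest argument we know is that of \citet{fll}, who propagate $C^k$ bounds along stochastic gradient descent by the chain rule and use them for a diffusion approximation. Their maps differ from the identity by the order of the time step, so no cancellation is needed, whereas $F_\pm$ differ from it by the square root of the time step. Weighted sums of squared derivatives are the basis of Bernstein's method \citep[see][]{al}, and our expansion of the norm is a discrete form of Khasminskii's computation for linear equations \citep[Chapter~6]{khas}. For the convergence of the paths we use the usual martingale problem argument of \citet{sv}.

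Section~\ref{sec:main} contains the assumptions and the theorem, which is proved in Section~\ref{sec:proof}. The moment bound and the estimate on $Q_h$ are established in the Appendix. No result of \citet{ell} is used. Their further results, on the invariant measure and on the counting processes, are not revisited here.

\section{Notation, assumptions and main result}\label{sec:main}

\subsection{Notation}

\begin{itemize}
\item $C^n_b(\R)$ is the Banach space of $C^n$ functions with $\|v\|_{n,\infty}=\sum_{k=0}^n\|v^{(k)}\|_\infty<\infty$, and $D(\R_+,\R)$ is the Skorokhod space.
\item $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product.
\item $P^N_tg(x)=\E_x[g(X^N_t)]$ and $\bar P_tg(x)=\E_x[g(\bar X_t)]$. The index $N=\infty$ refers to the limit process: $X^\infty=\bar X$ and $P^\infty=\bar P$.
\item $C$ is a constant that depends only on $\alpha$, $\sigma$ and $f$, and may vary between occurrences. A constant $C_t$ may also depend on $t$. We write $O(r)$ for a number, vector or matrix of norm at most $Cr$.
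\end{itemize}

\subsection{Assumptions}

Initial conditions are always independent of the driving noise.

\begin{assu}\label{a1}
$f$ is non-negative and $\sqrt f$ has a finite Lipschitz constant $L$.
\end{assu}

\begin{assu}\label{a2}
The law $\mu$ has mean zero and finite variance $\sigma^2$.
\end{assu}

These two assumptions are in force throughout, and we set
$$\phi=\sigma\sqrt f,\qquad a=\sigma^2L^2.$$
Equation \eqref{Xbar} has Lipschitz coefficients, hence a unique strong solution. The well-posedness of \eqref{XN} is obtained along with Lemma~\ref{moments}. The next assumption serves only for the rate, and the last one only for the convergence of the paths.

\begin{assu}\label{a3}
$\sqrt f$ is of class $C^3$, with bounded second and third derivatives.
\end{assu}

\begin{assu}\label{a4}
The law of $X^N_0$ tends weakly to the law of $\bar X_0$.
\end{assu}

\citet{ell} require in addition that $f>0$, that $\mu$ and the initial laws have fourth moments and, for the rate, that $\sqrt f$ has a bounded fourth derivative.

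\subsection{Main result}

The error is measured with the quantities
\begin{equation}\label{beta0}
\rho_N=\int_\R u^2\Big(1\wedge\frac{|u|}{\sqrt N}\Big)d\mu(u),\qquad
\beta_0=\max_{m\in[1,3]}\Big(\frac a2(m-1)(6-m)-\alpha m\Big),
\end{equation}
$$w(s)=(1+s^2)e^{\beta_0s},\qquad W(t)=\int_0^tw(s)\,ds.$$
By dominated convergence $\rho_N\to0$, and we put $\rho_\infty=0$.

\begin{thm}\label{main}
Let Assumptions~\ref{a1} and~\ref{a2} be satisfied.
\begin{itemize}
\item[(i)] With Assumption~\ref{a3}, we have for every $T\ge0$, $g\in C^3_b(\R)$ and $x\in\R$
$$\sup_{0\le t\le T}\big|P^N_tg(x)-\bar P_tg(x)\big|\le C(1+x^2)\,W(T)\,\|g\|_{3,\infty}\,\rho_N.$$
When $\alpha>(\frac72-\sqrt6)\sigma^2L^2$, the function $W$ is bounded, so the estimate is uniform in time.
\item[(ii)] With Assumption~\ref{a4}, $X^N\to\bar X$ in distribution in $D(\R_+,\R)$.
\end{itemize}
\end{thm}

\begin{rem}
This contains Theorem~1.4 of \citet{ell}. In that statement, $W(T)\rho_N$ is replaced by $K_TN^{-1/2}$, where $\eps>0$ and
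$$K_T=\Big(1+\frac1\eps\Big)\int_0^T(1+s^2)e^{\beta s}\big(1+e^{(a-2\alpha+\eps)(T-s)}\big)ds,\qquad
\beta=\max\Big(\frac a2-\alpha,\;2a-2\alpha,\;\frac{7a}2-3\alpha\Big).$$
First, $\rho_N\le N^{-1/2}\int|u|^3d\mu(u)$. Second, $(m-1)(6-m)=3m-2-(m-2)^2\le 3m-2$, and the three numbers defining $\beta$ are the values at $m=1,2,3$ of the affine function $\frac a2(3m-2)-\alpha m$. Hence $\beta_0\le\beta$ and $W(T)\le K_T$ for every $\eps$. Finally, their condition for uniformity in time is $\alpha>\frac76\sigma^2L^2$, and $\frac72-\sqrt6\approx1.05<\frac76$.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Only second moments are needed. Let $\tau_R=\inf\{t\ge0:|X^N_t|\ge R\}$. The following lemma is proved in Section~\ref{app:moments}.

\begin{lem}\label{moments}
Equation \eqref{XN} has a unique solution, defined for all times. For $1\le N\le\infty$, $x\in\R$, $t\ge0$ and $R>0$,
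\begin{itemize}
\item[(i)] $\displaystyle\sup_{s\le t}\E_x[(X^N_s)^2]+R^2\,\PP_x(\tau_R\le t)\le C_t(1+x^2)$,
\item[(ii)] $\displaystyle\int_0^tw(s)\,\E_x[1+(X^N_{t-s})^2]\,ds\le C(1+x^2)W(t)$.
\end{itemize}
\end{lem}

\subsection{Convergence of the generators}

We use the generators only as names for the expressions
\begin{align*}
A^Nv(x)&=-\alpha xv'(x)+Nf(x)\int_\R\Big[v\Big(x+\frac u{\sqrt N}\Big)-v(x)\Big]d\mu(u),\\
A^\infty v(x)=\bar Av(x)&=-\alpha xv'(x)+\tfrac12\phi(x)^2v''(x).
\end{align*}
If $s\mapsto v_s$ is a $C^1$ map from $[0,t]$ to $C^3_b(\R)$ and $N\le\infty$, then
\begin{equation}\label{ito}
v_s(X^N_s)-\int_0^s(\partial_rv_r+A^Nv_r)(X^N_r)\,dr,\quad 0\le s\le t,\quad\text{is a $\PP_x$-martingale.}
\end{equation}
Indeed, by It\^o's formula it is a local martingale whose predictable bracket is at most $\sup_r\|v_r'\|_\infty^2\int_0^t\phi(X^N_r)^2dr$, and this is integrable by Lemma~\ref{moments}(i).

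Recall $G_h$ from \eqref{scheme}, and let $e_h(x)=\min(1,h(1+|x|))$.

\begin{prop}\label{generators}
For $v\in C^3_b(\R)$, $x\in\R$ and $0<h\le1$,
\begin{align*}
|A^Nv(x)-\bar Av(x)|&\le C\|v''\|_{1,\infty}(1+x^2)\,\rho_N,\\
|G_hv(x)-\bar Av(x)|&\le C\|v''\|_{1,\infty}(1+x^2)\,e_h(x).
\end{align*}
\end{prop}

\begin{proof}
The Taylor remainder $\mathcal R(y)=v(x+y)-v(x)-yv'(x)-\frac12y^2v''(x)$ satisfies $|\mathcal R(y)|\le\|v''\|_{1,\infty}\,y^2(1\wedge|y|)$. With $y_\pm=F_\pm(x)-x$, we have
\begin{align*}
A^Nv(x)-\bar Av(x)&=Nf(x)\int_\R\mathcal R\big(u/\sqrt N\big)\,d\mu(u),\\
G_hv(x)-\bar Av(x)&=\frac12\alpha^2h^2x^2v''(x)+\frac{\mathcal R(y_+)+\mathcal R(y_-)}{2h^2}.
\end{align*}
It remains to use $f(x)\le C(1+x^2)$, $|y_\pm|\le Ch(1+|x|)$ and $h^2\le e_h(x)$.
\end{proof}

\subsection{Convergence of the semigroups}

Under Assumption~\ref{a3}, the first three derivatives of $F_\pm$ are bounded, so $Q_h$ and $G_h$ are bounded operators on $C^3_b(\R)$. For $g\in C^3_b(\R)$, the series
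\begin{equation}\label{series}
g^h_t:=e^{tG_h}g=e^{-t/h^2}\sum_{n\ge0}\frac{(t/h^2)^n}{n!}\,Q_h^ng
\end{equation}
therefore defines a $C^1$ map from $\R_+$ to $C^3_b(\R)$, with $g^h_0=g$ and $\partial_tg^h_t=G_hg^h_t$. The following bound, proved in Section~\ref{app:scheme}, does not depend on $h$.

\begin{prop}\label{regularity}
With Assumption~\ref{a3}, we have for $g\in C^3_b(\R)$, $t\ge0$ and $0<h\le1/(1+t)$
$$\|(g^h_t)''\|_{1,\infty}\le C\,w(t)\,\|g\|_{3,\infty}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Fix $t\le T$, $h\le1/(1+t)$ and $N\le\infty$. Taking $v_s=g^h_{t-s}$ in \eqref{ito} gives
$$P^N_tg(x)-g^h_t(x)=\int_0^t\E_x\big[(A^N-G_h)g^h_s(X^N_{t-s})\big]\,ds.$$
By Propositions~\ref{generators} and~\ref{regularity},
$$|P^N_tg(x)-g^h_t(x)|\le C\|g\|_{3,\infty}\int_0^tw(s)\,\E_x\Big[\big(1+(X^N_{t-s})^2\big)\big(\rho_N+e_h(X^N_{t-s})\big)\Big]ds.$$
Now $e_h\le1$, and $e_h\to0$ pointwise as $h\to0$. Lemma~\ref{moments}(ii) and dominated convergence yield
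$$\limsup_{h\to0}|P^N_tg(x)-g^h_t(x)|\le C(1+x^2)W(t)\|g\|_{3,\infty}\,\rho_N.$$
For $N=\infty$, this says that $g^h_t(x)\to\bar P_tg(x)$. For finite $N$ it is then the announced bound, since $W(t)\le W(T)$.

Finally, $W$ is bounded when $\beta_0<0$, that is, when $\alpha>\frac a2(7-m-6/m)$ for all $m\in[1,3]$. The right-hand side is largest at $m=\sqrt6$, where it equals $(\frac72-\sqrt6)a$.
\end{proof}

\subsection{Convergence of the paths}

We rely on two textbook facts. The first is Aldous' criterion \citep[Theorem~VI.4.5 and Proposition~VI.3.26]{js}. A sequence $(Y^N)$ of adapted c\`adl\`ag processes is tight in $D(\R_+,\R)$, and its limit points are continuous, if the following hold for every $T>0$.
\begin{itemize}
\item[(a)] The variables $\sup_{t\le T}|Y^N_t|$ are tight.
\item[(b)] For each $\eps>0$, $\PP(|Y^N_{S'}-Y^N_S|>\eps)\to0$ as $\eta\to0$, uniformly in $N$ and in the stopping times $S\le S'\le(S+\eta)\wedge T$.
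\item[(c)] $\sup_{t\le T}|\Delta Y^N_t|\to0$ in probability.
\end{itemize}
The second is uniqueness in law for equations with Lipschitz coefficients \citep[Sections~5.2--5.4]{ks}. If $Y$ is continuous, $Y_0=x$, and $v(Y_t)-\int_0^t\bar Av(Y_r)dr$ is a martingale for every $v\in C_c^\infty(\R)$, then $Y$ has the law of $\bar X$ started at $x$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $X^N_0=x_N$ is deterministic, with $x_N\to x$. The general case follows by realizing the initial conditions as an almost surely convergent sequence, conditioning on them, and using dominated convergence.

\textbf{Step 1.} We check (a)--(c) for $X^N$. Point (a) follows from Lemma~\ref{moments}(i). Next, $X^N_t+\alpha\int_0^tX^N_rdr$ is a martingale with bracket $\int_0^t\phi(X^N_r)^2dr$. Stopping at $\tau_R$, we get
$$\PP(|X^N_{S'}-X^N_S|>\eps)\le\PP(\tau_R\le T)+\frac1\eps\Big(\alpha R\eta+\sqrt\eta\sup_{[-R,R]}\phi\Big).$$
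Letting $\eta\to0$ and then $R\to\infty$ gives (b). Point (c) holds because
$$\E\sum_{t\le T}|\Delta X^N_t|^2\big(1\wedge|\Delta X^N_t|\big)=\rho_N\int_0^T\E[f(X^N_t)]\,dt\longrightarrow0.$$

\textbf{Step 2.} Let $Y$ be a limit point. It is continuous and starts at $x$. Take $v\in C_c^\infty(\R)$, times $s_1\le\dots\le s_k\le s\le t$, and a bounded continuous function $H$ on $\R^k$. The functional
$$\Psi(y)=H(y_{s_1},\dots,y_{s_k})\Big(v(y_t)-v(y_s)-\int_s^t\bar Av(y_r)\,dr\Big)$$
is bounded on $D(\R_+,\R)$ and continuous at every continuous path. By \eqref{ito}, Proposition~\ref{generators} and Lemma~\ref{moments}(i),
$$|\E\Psi(X^N)|\le\|H\|_\infty\int_s^t\E\big|(A^Nv-\bar Av)(X^N_r)\big|\,dr\longrightarrow0.$$
Hence $\E\Psi(Y)=0$, and $Y$ has the law of $\bar X$ by the second fact.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{moments}}\label{app:moments}

Up to time $\tau_R$, only the atoms of $\pi_1,\dots,\pi_N$ with $z\le\sup_{[-R,R]}f$ matter, and there are finitely many of them in each bounded time interval. So \eqref{XN} is solved uniquely, jump after jump, up to time $\sup_R\tau_R$.

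Put $c=\frac32a-2\alpha$ and $b=3\phi(0)^2$. For every $N\le\infty$, the operator $A^N$ maps $x^2$ to
$$-2\alpha x^2+\phi(x)^2\le-2\alpha x^2+\big(\sqrt a\,|x|+\phi(0)\big)^2\le cx^2+b.$$
It\^o's formula gives
$$\E_x\big[e^{-c(t\wedge\tau_R)}(X^N_{t\wedge\tau_R})^2\big]\le x^2+b\int_0^te^{-cr}dr.$$
Thus $R^2\,\PP_x(\tau_R\le t)\le C_t(1+x^2)$, and in particular $\sup_R\tau_R=\infty$ almost surely. By Fatou's lemma,
\begin{equation}\label{second}
\E_x[(X^N_t)^2]\le x^2e^{ct}+b\int_0^te^{cr}dr=x^2+(cx^2+b)\int_0^te^{cr}dr,
\end{equation}
which completes (i).

For (ii), note that $c<\beta_0$: in \eqref{beta0}, take $m=2$ if $a>0$ and $m=1$ if $a=0$. Also $w(s)\le e^{-\beta_0r}w(s+r)$, so that $W(t-r)\le e^{-\beta_0r}W(t)$ for $0\le r\le t$. Therefore
$$\int_0^tw(s)\int_0^{t-s}e^{cr}dr\,ds=\int_0^te^{cr}\,W(t-r)\,dr\le\frac{W(t)}{\beta_0-c}.$$
Together with \eqref{second}, this proves (ii).\qed

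\subsection{Proof of Proposition~\ref{regularity}}\label{app:scheme}

For $0<\delta\le1$ and $v\in C^3_b(\R)$, define a row vector and a seminorm by
$$Jv=(v',\ \delta v'',\ \delta^2v'''),\qquad [v]_\delta=\sup_{x\in\R}|Jv(x)|\le\|v\|_{3,\infty}.$$
We claim that, for all $h,\delta\in(0,1]$,
\begin{equation}\label{onestep}
[Q_hv]_\delta\le\big(1+h^2(\beta_0+C\delta+Ch)\big)\,[v]_\delta.
\end{equation}

Fix $x$, and let $p=\phi'(x)$, so that $p^2\le a$. The chain rule reads $J(v\circ F_\pm)(x)=Jv(F_\pm(x))\,M_\pm$, where
$$M_\pm=\begin{pmatrix}F_\pm'&\delta F_\pm''&\delta^2F_\pm'''\\0&(F_\pm')^2&3\delta F_\pm'F_\pm''\\0&0&(F_\pm')^3\end{pmatrix}$$
is evaluated at $x$. Multiplying by a unit column vector $\theta\in\R^3$, we obtain
\begin{equation}\label{dual}
|J(Q_hv)(x)\,\theta|\le\tfrac12\big(|M_+\theta|+|M_-\theta|\big)\,[v]_\delta.
\end{equation}
Since $F_\pm'=1\pm hp-\alpha h^2$, $F_\pm''=\pm h\phi''$ and $F_\pm'''=\pm h\phi'''$, we have $M_\pm=I\pm hU+h^2V+O(h^3)$, with the bounded matrices
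$$U=\begin{pmatrix}p&\delta\phi''&\delta^2\phi'''\\0&2p&3\delta\phi''\\0&0&3p\end{pmatrix},\qquad
V=\begin{pmatrix}-\alpha&0&0\\0&p^2-2\alpha&3\delta p\phi''\\0&0&3p^2-3\alpha\end{pmatrix}.$$
For $y\in\R^3$,
$$|\theta+y|=1+\langle\theta,y\rangle+\tfrac12|y|^2-\tfrac12\langle\theta,y\rangle^2+O(|y|^3).$$
This is Taylor's formula when $|y|\le\frac12$, and is trivial otherwise. Apply it to $y=(M_\pm-I)\theta$ and average over the two signs. The terms of order $h$ cancel, leaving
\begin{equation}\label{expansion}
\tfrac12\big(|M_+\theta|+|M_-\theta|\big)=1+h^2\Lambda+O(h^3),\qquad
\Lambda=\langle\theta,V\theta\rangle+\tfrac12|U\theta|^2-\tfrac12\langle\theta,U\theta\rangle^2.
\end{equation}

The diagonal entries of the two matrices are $U_{kk}=kp$ and $V_{kk}=\frac12(k^2-k)p^2-k\alpha$, and all other entries are $O(\delta)$. Set $m=\sum_kk\theta_k^2\in[1,3]$ and $q=\sum_kk^2\theta_k^2$. As $k^2\le4k-3$ for $k=1,2,3$, we have $q\le4m-3$. Hence
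$$\Lambda=\frac{p^2}2\,(2q-m-m^2)-\alpha m+O(\delta)\le\frac{p^2}2(m-1)(6-m)-\alpha m+C\delta\le\beta_0+C\delta.$$
Inserting this in \eqref{expansion} and \eqref{dual}, and taking the supremum over $\theta$ and $x$, proves \eqref{onestep}.

Applying \eqref{onestep} repeatedly to each term of the series \eqref{series} gives
$$[g^h_t]_\delta\le e^{(\beta_0+C\delta+Ch)t}\,\|g\|_{3,\infty}.$$
Choose $\delta=1/(1+t)$. Since $h\le1/(1+t)$, we have $(\delta+h)t\le2$, and so
$$\|(g^h_t)''\|_{1,\infty}\le2\delta^{-2}[g^h_t]_\delta\le C(1+t^2)e^{\beta_0t}\|g\|_{3,\infty}.$$
This is the assertion.\qed

\end{document}
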